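\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,array}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.2em,itemsep=2pt}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Zm}{\mathbb Z_m}
\newcommand{\one}{\mathbf 1}
\newcommand{\cyc}{\operatorname{cyc}}
\newcommand{\sq}{\mathbin{\square}}

\title[Directed tori by halving the dimension]
{Hamilton decompositions of directed tori\\ by halving the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

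\begin{document}

\begin{abstract}
Park proved that the Cartesian product of $d$ directed $m$-cycles splits
into $d$ directed Hamilton cycles whenever $m\ge3$ and $d\ge2$. We give a
short, self-contained proof by induction on $d$. The torus is written as
a product of two tori of nearly equal dimension, and each Hamilton cycle
of the smaller is combined with one or two Hamilton cycles of the larger.
At even modulus this leaves at most three colours with two cycles each,
and each of them is repaired inside a single slice. The induction starts
in dimensions three and five, and the second of these is deduced from the
first. The only finite verification is one cycle on sixteen points.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Let $\vec C_m$ be the directed cycle on $\Zm=\Z/m\Z$. The \emph{directed
torus}
\[
 D_d(m)=\vec C_m^{\,\square d}
\]
has vertex set $\Zm^d$ and arcs $x\to x+e_i$ for $0\le i<d$, where the
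$e_i$ are the unit coordinate vectors. A digraph has a \emph{Hamilton
decomposition} if its arcs can be partitioned into directed Hamilton
cycles. We give a new proof of the following result.

\begin{theorem}[Park~\cite{Park}]\label{thm:main}
If $m\ge3$ and $d\ge2$, then the arcs of $D_d(m)$ can be partitioned into
$d$ directed Hamilton cycles.
\end{theorem}

The proof in~\cite{Park} starts from a cycle with parallel arcs and
separates the coordinate directions one at a time. It uses two selection
theorems for incidence systems, a relative lifting theorem, initial data
treated separately for $d=7$, $d=9$ and odd $d\ge11$, and independent
constructions for $d=3$ and $d=5$. We replace the selection theorems, the
relative lifting theorem and the initial data by one lemma on products
and one inductive step. The two low-dimensional constructions also become
short. No outside result is assumed.

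\subsection{Previous work}
Trotter and Erd\H{o}s~\cite{TE} determined when a product of two directed
cycles is Hamiltonian, and Keating~\cite{Keating} determined when it has a
Hamilton decomposition. Lemmas~\ref{lem:square} and~\ref{lem:exits}(i)
contain easy cases of Keating's theorem. Curran and Witte~\cite{CW} found
a Hamilton cycle in every product of three or more directed cycles.

The case $d=3$ of Theorem~\ref{thm:main} is the subject of Knuth's
note~\cite{Knuth}; see also \cite{Aquino,Park3}. For even $m\ge8$, a
solution that joins rows into Hamilton cycles by altering two layers is
proved correct in~\cite{Even}. Our solution for even $m\ge6$ has the same
format. The theorem for odd $m$ was obtained in an earlier version
of~\cite{Park} and reproved in~\cite{ParkShort}.

Splitting a product into products of Hamilton cycles of its factors is
the classical method for undirected graphs~\cite{ABS,Stong}. Its main
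ingredient there is the theorem of Aubert and Schneider~\cite{AS} on the
product of a cycle with a union of two Hamilton cycles.
Lemma~\ref{lem:exits}(ii) is a partial directed analogue of that theorem.

Several ideas come from~\cite{Park}: the use of a factorization with one
cycle too many, the principle of recolouring a slice whose first-return
maps are known, and the star layer. Table~\ref{tab:three} is a variant of
factorizations in~\cite{Park,Park3}. The layer of Section~\ref{sec:star}
with $j=1$ is Park's, as is the resulting decomposition of $D_3(4)$. The
layer with $j=2$ is obtained from it by inflating the central hexagon, as
one does in the honeycombs of Knutson and Tao~\cite{KT}. This enlargement
reduces the return calculation to a few lines. As far as we know, it is
new, as are the five-dimensional construction and the inductive step.

\subsection{Halving and the additional cycle}
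Write $D_d(m)=G\sq G'$ with $G=D_a(m)$, $G'=D_b(m)$ and $a\le b$, and
suppose both factors have Hamilton decompositions. Assign to each
Hamilton cycle $H$ of $G$ either one cycle $K$ or two cycles $K,K'$ of
$G'$. The product then falls into spanning pieces $H\sq K$ and
$H\sq(K\cup K')$. Pieces of the first kind always split into two Hamilton
cycles, which settles even $d$. For odd $d\ge7$ we use one or three pieces
of the second kind, arranged so that $K\cup K'$ is a square torus. At odd
modulus these pieces decompose as well.

At even modulus we split such a piece into two Hamilton cycles and a
factor with two cycles. The extra cycle reflects the sign obstruction
of~\cite{Park3,Park}. To remove it, we use a second factorization of $G$
in one copy of $G$, in which $H$ is replaced by a factor with two cycles.
This exchanges the ends of two paths and joins the two cycles. Undoing
the change gives the second factorization that the next stage of the
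induction needs.

\begin{center}
\small
\begin{tabular}{@{}lll@{}}
\toprule
Dimension & Odd $m$ & Even $m$\\
\midrule
Even $d$ & Corollary~\ref{cor:double} & Corollary~\ref{cor:double}\\
$d=3$ & Lemma~\ref{lem:three} & Proposition~\ref{prop:three}\\
$d=5$ & Proposition~\ref{prop:five-odd} & Proposition~\ref{prop:five-even}\\
Odd $d\ge7$ & Theorem~\ref{thm:induction} & Theorem~\ref{thm:induction}\\
\bottomrule
\end{tabular}
\end{center}
Sections~\ref{sec:prelim} and~\ref{sec:products} contain the general
tools, Sections~\ref{sec:three} and~\ref{sec:five} the base cases, and
Section~\ref{sec:induction} the induction.

\section{Factorizations and cyclic lifts}\label{sec:prelim}
Throughout, $m\ge3$. Permutations are composed from right to left, and
$\cyc(S)$ is the number of cycles of $S$.

\subsection{Colours and layers}
A \emph{factorization} of an $r$-regular digraph is a list of $r$
permutations of its vertices that send each vertex to its $r$
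out-neighbours. We call these permutations \emph{colours} and identify
each with its set of arcs. A permutation with a single cycle is
\emph{Hamilton}. If a set meets every cycle of $S$, then the first-return
map of $S$ to that set has $\cyc(S)$ cycles.

The \emph{height} $h(x)\in\Zm$ of a vertex of $D_d(m)$ is the sum of its
coordinates, and \emph{layer $s$} is the set of vertices of height $s$.
Each arc raises the height by one. Hence every directed cycle meets every
layer, and a choice of one outgoing arc at each vertex is a permutation
as soon as it is injective on each layer.

\subsection{Cyclic lifts}
The \emph{lift} of a permutation $S$ of a finite set $X$ by a
\emph{voltage} $\delta:X\to\Z_n$ is the permutation
\[
 \widehat S(x,t)=(Sx,\,t+\delta(x))
\]
of $X\times\Z_n$. The following fact is standard; see~\cite{GT}.

\begin{lemma}[Cyclic lift]\label{lem:lift}
If the sum of $\delta$ over a cycle $C$ of $S$ is a unit of $\Z_n$, then
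$C\times\Z_n$ is a single cycle of $\widehat S$.
\end{lemma}
\begin{proof}
For $x\in C$, the first-return map to $\{x\}\times\Z_n$ is translation by
that sum.
\end{proof}

\subsection{The square torus}
On $D_2(M)$, let $s\in\Z_M$ be the coordinate sum and $t$ the first
coordinate. Define a factorization by
\begin{equation}\label{eq:square}
 K(s,t)=(s+1,\,t+\one_{\{s=0\}}),\qquad
 K'(s,t)=(s+1,\,t+\one_{\{s\ne0\}}).
\end{equation}

\begin{lemma}\label{lem:square}
Both $K$ and $K'$ are Hamilton. If $4\mid M$, then $K'K$ has exactly two
cycles, and $K$ interchanges their vertex sets.
\end{lemma}
\begin{proof}
The voltages in~\eqref{eq:square} sum to $1$ and $-1$. Moreover,
\[
 K'K(s,t)=(s+2,\,t+1+\one_{\{s=0\}}-\one_{\{s=-1\}}).
\]
For even $M$, the cycles of $s\mapsto s+2$ are the even and the odd
residues, with voltage sums $M/2+1$ and $M/2-1$. Both are units modulo
$M$ when $4\mid M$.
\end{proof}

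\subsection{Switchable decompositions}
At even modulus and odd dimension we prove slightly more than
Theorem~\ref{thm:main}.

\begin{definition}\label{def:switchable}
Let $m$ be even and $d\ge3$. A Hamilton decomposition
$H_0,\ldots,H_{d-1}$ of $D_d(m)$ is \emph{switchable} if, for each
$i\in\{0,1,2\}$, there is a factorization $H^i_0,\ldots,H^i_{d-1}$ such
that
\begin{enumerate}
\item $H^i_c(x)=H_c(x)$ for all $c$ and all $x$ in layers $1$ and $2$;
\item $H^i_i$ has exactly two cycles, and $H^i_c$ is Hamilton for $c\ne i$.
\end{enumerate}
\end{definition}

\section{Products with one or two Hamilton cycles}\label{sec:products}
Let $G=D_a(m)$ and $G'=D_b(m)$, where $1\le a\le b$. The \emph{slice}
over $y\in V(G')$ is the copy $V(G)\times\{y\}$ of $G$ in $G\sq G'$. If
$G$ and $G'$ are arc-disjoint unions of equally many spanning subdigraphs
$H_c$ and $G'_c$, then $G\sq G'$ is the arc-disjoint union of the spanning
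subdigraphs $H_c\sq G'_c$.

\subsection{Exit functions}
Let $H$ and $K$ be Hamilton cycles of $G$ and $G'$. An \emph{exit
function} for $(H,K)$ is a map $p:V(G')\to V(G)$ satisfying
\begin{equation}\label{eq:exit}
 p(K^{-1}y)=Hp(y)\qquad\text{for all }y.
\end{equation}
The length $m^a$ of $H$ divides the length $m^b$ of $K$, so there is an
exit function with any prescribed value at any one vertex.
By~\eqref{eq:exit}, the residue $h(p(y))+h(y)$ does not depend on $y$. We
call it the \emph{level} of $p$.

\begin{lemma}[Product lemma]\label{lem:exits}
Let $p$ be an exit function for $(H,K)$.
\begin{enumerate}
\item $H\sq K$ has a Hamilton decomposition $A,B$.
\item Let $K'$ be a Hamilton cycle of $G'$ arc-disjoint from $K$, and let
$p'$ be an exit function for $(H,K')$ whose level differs from that of
$p$. Then $H\sq(K\cup K')$ has a factorization $A,B,B'$ in which $B$ and
$B'$ are Hamilton and $\cyc(A)=\cyc(K'K)$.
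\end{enumerate}
\end{lemma}
\begin{proof}
Put
\[
 B(x,y)=\begin{cases}(Hx,y),&x=p(y),\\ (x,Ky),&x\ne p(y).\end{cases}
\]
Let $N=m^a$ and $n=m^b$. Number the vertices along $H$ and $K$ by $\Z_N$
and $\Z_n$ so that $p(y)=-y\bmod N$. With $s=x+y\in\Z_N$, the map $B$
becomes $(s,y)\mapsto(s+1,\,y+\one_{\{s\ne0\}})$. Its voltage sum $N-1$ is
a unit modulo $n$, so $B$ is Hamilton. In case (ii), define $B'$ from $p'$
and $K'$ in the same way. It is arc-disjoint from $B$, since the different
levels give $p(y)\ne p'(y)$ for all $y$.

The remaining arcs form a permutation $A$. Call $p(y)$, and in case (ii)
also $p'(y)$, the \emph{exits} of the slice over $y$. Then $A$ follows $H$
within this slice, except that it leaves along $K$ at $p(y)$ and along
$K'$ at $p'(y)$. By~\eqref{eq:exit}, it enters the slice along $K$ at
$Hp(y)$ and along $K'$ at $Hp'(y)$.

In case (i), $A$ covers each slice by one path, from $Hp(y)$ to $p(y)$. It
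visits the slices in the order of $K$ and is therefore Hamilton.

In case (ii), $A$ covers each slice by two paths,
\begin{equation}\label{eq:paths}
 Hp(y)\rightsquigarrow p'(y)\qquad\text{and}\qquad
 Hp'(y)\rightsquigarrow p(y).
\end{equation}
So it passes between slices along $K$ and $K'$ alternately. The set of
vertices $(p(y),y)$ thus meets every cycle of $A$, and the first-return
map to this set acts on $y$ as $K'K$.
\end{proof}

In case (ii), the first path in~\eqref{eq:paths} is preceded by the vertex
$(p(K^{-1}y),K^{-1}y)$, and the second ends at $(p(y),y)$. The last
sentence of the proof therefore gives the following.

\begin{corollary}\label{cor:separate}
If $(K,K')$ is isomorphic to the pair~\eqref{eq:square} with $4\mid M$,
then $A$ has exactly two cycles, and in every slice the two
paths~\eqref{eq:paths} lie on different cycles.
\end{corollary}

\subsection{Even dimensions}
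\begin{corollary}[Doubling]\label{cor:double}
If $D_k(m)$ has a Hamilton decomposition, then $D_{2k}(m)$ is the
arc-disjoint union of $k$ spanning copies of $D_2(m^k)$. In particular, it
has a Hamilton decomposition.
\end{corollary}
\begin{proof}
Take the subdigraphs $H_c\sq H_c$, where $H_c$ runs through the given
decomposition, and apply Lemma~\ref{lem:square}.
\end{proof}

\section{Three-dimensional constructions}\label{sec:three}
In this section, indices of colours and coordinates are read modulo three.

\subsection{A factorization by two lifts}
Let $M=m^k$ and $N=m^a$, where $1\le k\le a$. On
$\vec C_N\sq\vec C_M\sq\vec C_M$, put $s=x_0+x_1+x_2\in\Z_M$ and define
$F_0,F_1,F_2$ by Table~\ref{tab:three}.

\begin{table}[htbp]
\centering
\caption{Directions of the three colours.}\label{tab:three}
\begin{tabular}{lccc}
\toprule
Vertices & $F_0$ & $F_1$ & $F_2$\\
\midrule
$s=0$, $x_0=0$ & $e_1$ & $e_0$ & $e_2$\\
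$s=0$, $x_0\ne0$ & $e_2$ & $e_0$ & $e_1$\\
$s=-1$, $x_0=-1$ & $e_1$ & $e_2$ & $e_0$\\
$s=-1$, $x_0\ne-1$ & $e_2$ & $e_1$ & $e_0$\\
$s\ne0,-1$ & $e_0$ & $e_1$ & $e_2$\\
\bottomrule
\end{tabular}
\end{table}

\begin{lemma}\label{lem:three}
The maps $F_0,F_1,F_2$ form a factorization, and $F_1,F_2$ are Hamilton.
\begin{enumerate}
\item If $m$ is odd, then $F_0$ is Hamilton.
\item If $m$ is odd and $M=N=m$, then $F_2F_1$ is Hamilton.
\item If $m$ is even and $M=N=m$, then $F_0$ has exactly two cycles.
\end{enumerate}
\end{lemma}
\begin{proof}
Each row of the table contains all three directions. In the coordinates
$(s,x_0,x_1)$, each $F_c$ arises from $s\mapsto s+1$ by two successive
lifts, so it is a permutation. The voltage sums are
\[
\begin{array}{l|ccc}
 &F_0&F_1&F_2\\\hline
 \text{first lift, summed over $s$, modulo $N$}&M-2&1&1\\
 \text{second lift, summed over $(s,x_0)$, modulo $M$}&2&-1&-1.
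\end{array}
\]
By Lemma~\ref{lem:lift}, $F_1$ and $F_2$ are Hamilton, and so is $F_0$
when $m$ is odd.

In (ii), $F_2F_1$ arises from the single cycle $s\mapsto s+2$ by two
lifts. Voltage sums add under composition, so they are the units $2$
and $-2$.

In (iii), the first lift of $F_0$ adds $m-2$ to $x_0$ in every $m$ steps.
It therefore has two cycles, distinguished at $s=-1$ by the parity of
$x_0$. The step from $s=-1$ to $s=0$ does not change $x_0$, so the points
$(s,x_0)=(-1,-1)$ and $(0,0)$ lie on different cycles. The second voltage
is $1$ at these two points and $0$ elsewhere. Hence each of the two cycles
lifts to one cycle.
\end{proof}

\subsection{The star layer}\label{sec:star}
Let $m$ be even. Put $j=1$ if $m=4$, and $j=2$ if $m\ge6$. The vectors
$v_k=e_{k+1}-e_k$ lie in layer $0$ of $D_3(m)$ and sum to zero. From each
point $jv_i$, draw a segment in each direction $v_k$:
\begin{itemize}
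\item for $k=i$, a \emph{long} segment of $m-2j$ steps, ending at $-jv_i$;
\item for $k\ne i$, a \emph{short} segment of $j$ steps, ending at
$-jv_l$, where $\{i,k,l\}=\{0,1,2\}$.
\end{itemize}
Call the points $\pm jv_i$ \emph{corners}. The long segment from $jv_i$
consists of the points $tv_i$ with $j\le t\le m-j$, whose only zero
coordinate is $x_{i+2}$. So the long segments are disjoint, and the six
corners are distinct. Short segments have interior points only when
$j=2$. These points are the six cyclic shifts of $\pm(-2,1,1)$, which are
distinct and have no zero coordinate. Thus the nine segments meet only at
corners, and each corner lies on exactly one segment of each direction.

At a point $x$ of layer $0$, let colour $c$ use the direction
$e_{\sigma_x(c)}$, where
\[
 \sigma_x=\begin{cases}
 c\mapsto c+1&\text{at the corners }jv_i,\\
 c\mapsto c-1&\text{at the corners }-jv_i,\\
 \text{the transposition }(k\ \ k+1)&\text{inside a segment of direction }v_k,\\
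 \text{the identity}&\text{elsewhere.}
 \end{cases}
\]
Write $x+e_{\sigma_x(c)}=P_c(x)+e_c$. Then $P_c$ moves one step forwards
along the segments of direction $v_c$, moves one step backwards along
those of direction $v_{c-1}$, and fixes all other points.

The rule is invariant under shifting colours and coordinates cyclically
together, so it suffices to describe $P_0$. In the coordinates $(x_1,x_2)$
on layer $0$, we have $v_0=(1,0)$ and $-v_2=(0,1)$; call these steps
\emph{right} and \emph{up}. The six segments of these two directions form
the single cycle
\begin{equation}\label{eq:star}
\begin{aligned}
 (j,0)&\xrightarrow{\ m-2j\text{ right}\ }(-j,0)
       \xrightarrow{\ j\text{ up}\ }(-j,j)
       \xrightarrow{\ j\text{ right}\ }(0,j)\\
      &\xrightarrow{\ m-2j\text{ up}\ }(0,-j)
       \xrightarrow{\ j\text{ right}\ }(j,-j)
       \xrightarrow{\ j\text{ up}\ }(j,0),
\end{aligned}
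\end{equation}
and $P_0$ fixes everything else. In particular, every $P_c$ is a
permutation.

\subsection{Even moduli}
Call a factorization of $D_3(m)$ \emph{standard} if each colour $c$ uses
the direction $e_c$ throughout layers $1$ and $2$.

\begin{proposition}\label{prop:three}
For even $m\ge4$, the torus $D_3(m)$ has a standard Hamilton
decomposition. It is switchable, and the three factorizations in
Definition~\ref{def:switchable} are standard.
\end{proposition}
\begin{proof}
Put the star on layer $0$, and let colour $c$ use $e_{c+1}$ on layer $-1$.
On the other layers, let it use $e_c$ if $m\ge6$ and $e_{c-1}$ if $m=4$.
This is a factorization. By the cyclic symmetry, all colours are Hamilton
if the first-return map $R$ of colour $0$ to layer $0$ is a single cycle.

Let $m\ge6$. Then $R(x)=P_0(x)+(1,0)$. The cycle~\eqref{eq:star} takes $m$
steps up, so it passes once through each row $x_2=\text{const}$. Within a
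row it takes $\ell$ steps right, where $\ell\in\{0,2,m-4\}$ is even. Number
the points of the row $0,1,\ldots,m-1$ from left to right, starting where
the cycle enters. Then $R$ sends $t$ to $t+2$ for $0\le t<\ell$, sends $t$
to $t+1$ for $\ell<t<m$, and sends $\ell$ to point $1$ of the next row.
Starting from point $1$, it therefore visits
\[
 1,3,\ldots,\ell+1,\quad \ell+2,\ell+3,\ldots,m-1,\quad 0,2,\ldots,\ell,
\]
which is the whole row, and goes on to point $1$ of the next row. Hence
$R$ is a single cycle.

Let $m=4$, and write $x_1x_2$ for $(x_1,x_2)$. Then $R(x)=P_0(x)+(1,2)$
with $P_0=(10\ \,20\ \,30\ \,31\ \,01\ \,02\ \,03\ \,13)$, so
\[
 R=(00\ \,12\ \,20\ \,02\ \,11\ \,23\ \,31\ \,13\ \,
    22\ \,30\ \,03\ \,21\ \,33\ \,01\ \,10\ \,32).
\]
Renaming colour $c$ as $c-1$ makes this decomposition standard.

Finally, the factorization in Lemma~\ref{lem:three}(iii) is standard,
because $1,2\notin\{0,-1\}$ in $\Zm$. Together with its two cyclic shifts,
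it provides the three factorizations required by
Definition~\ref{def:switchable}.
\end{proof}

\section{Five-dimensional constructions}\label{sec:five}
\subsection{Odd moduli}
\begin{proposition}\label{prop:five-odd}
For odd $m$, the torus $D_5(m)$ has a Hamilton decomposition.
\end{proposition}
\begin{proof}
Let $H_0,H_1$ be a Hamilton decomposition of $D_2(m)$, and let
$F_0,F_1,F_2$ be that of $D_3(m)$ given by Lemma~\ref{lem:three}. Then
$D_5(m)$ is the union of $H_0\sq F_0$ and $H_1\sq(F_1\cup F_2)$. Since
$F_2F_1$ is Hamilton, Lemma~\ref{lem:exits} decomposes both pieces.
\end{proof}

\subsection{Even moduli}
Write a vertex of $D_5(m)$ as $(x,y)$, with $x=(x_0,x_1,x_2)$ and
$y=(y_3,y_4)$. Let $h$ be its height, and put $u=x_0+x_1$. Let $K,K'$ be
the cycles~\eqref{eq:square} of $D_2(m)$, acting on $y$. Their directions
depend only on $y_3+y_4$.

Given a standard factorization $S_0,S_1,S_2$ of $D_3(m)$, let $E_c$ be the
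step that replaces $x$ by $S_cx$ if $y=0$, and by $x+e_c$ if $y\ne0$.
Define five maps by Table~\ref{tab:five}. At each vertex they use the five
outgoing arcs.

\begin{table}[htbp]
\centering
\caption{Steps of the five colours.}\label{tab:five}
\begin{tabular}{lccccc}
\toprule
Vertices & $A_0$ & $A_1$ & $A_2$ & $B$ & $B'$\\
\midrule
$h=1$, $(u,x_2)=(0,0)$ & $K$ & $K'$ & $e_2$ & $e_0$ & $e_1$\\
$h=1$, $(u,x_2)\ne(0,0)$ & $K$ & $K'$ & $e_2$ & $e_1$ & $e_0$\\
$h=2$, $u=0$ & $e_0$ & $e_1$ & $K$ & $e_2$ & $K'$\\
$h=2$, $u\ne0$ & $e_0$ & $e_1$ & $K$ & $K'$ & $e_2$\\
$h=0$, $x=0$ & $E_0$ & $E_1$ & $E_2$ & $e_3$ & $e_4$\\
Otherwise & $E_0$ & $E_1$ & $E_2$ & $e_4$ & $e_3$\\
\bottomrule
\end{tabular}
\end{table}

\begin{lemma}\label{lem:five}
Table~\ref{tab:five} defines a factorization of $D_5(m)$ in which $B$ and
$B'$ are Hamilton and $\cyc(A_c)=\cyc(S_c)$ for $c=0,1,2$.
\end{lemma}
\begin{proof}
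Use the coordinates $(h,u,x_2,x_0,y_3)$. Under $B$ and $B'$, the increment
of each coordinate depends only on the preceding ones; for $y_3$, note
that $y_3+y_4=h-u-x_2$. So both maps arise from $h\mapsto h+1$ by four
lifts. The voltage sums modulo $m$ are
\[
\begin{array}{c|cccc}
 &u&x_2&x_0&y_3\\\hline
 B&1&1&1&1\\
 B'&1&-1&-1&-1.
\end{array}
\]
For the last column, the voltage on a layer other than $0$ is independent
of $x_0$ and so sums to zero. On layer $0$, the voltage of $B$ is
$\one_{\{x=0\}}$ and that of $B'$ is $\one_{\{x\ne0\}}$. Thus $B$ and $B'$
are Hamilton.

Each $A_c$ is injective on each layer, hence a permutation. It moves $y$
on exactly one layer, and there it follows a Hamilton cycle of $D_2(m)$.
So every cycle of $A_c$ meets the slice $y=0$. On the other layers, $A_c$
agrees with $S_c$ within this slice, because the $S_c$ are standard. If
$A_c$ leaves the slice at $(x,0)$, it alternates one step in $y$ with
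$m-1$ steps $e_c$. It first returns with its $m^2$th step in $y$, at
\[
 x+(m^2-1)(m-1)e_c=x+e_c=S_cx.
\]
The first-return map of $A_c$ to the slice is therefore $S_c$.
\end{proof}

\begin{proposition}\label{prop:five-even}
For even $m\ge4$, the torus $D_5(m)$ has a switchable Hamilton
decomposition.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:five} to the four standard factorizations of
Proposition~\ref{prop:three}. The results agree on layers $1$ and $2$,
where Table~\ref{tab:five} does not involve the $S_c$.
\end{proof}

\section{Completion of the proof}\label{sec:induction}
The following statement contains Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:induction}
For all $m\ge3$ and $d\ge1$, the torus $D_d(m)$ has a Hamilton
decomposition. If $m$ is even and $d\ge3$ is odd, it has a switchable one.
\end{theorem}
\begin{proof}
Fix $m$ and use induction on $d$. The case $d=1$ is trivial, even $d$
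follows from Corollary~\ref{cor:double}, and $d=3,5$ were treated in
Sections~\ref{sec:three} and~\ref{sec:five}. Let $d\ge7$ be odd.

\smallskip
\emph{The pieces.}
Write $d=2a+t$ with $t\in\{1,3\}$ and $a$ odd. Then $a\ge3$. Put
$k=(a+t)/2$ and $M=m^k$, so that
\[
 d=a+2k,\qquad 2\le k\le a\le 2k,\qquad t\le k.
\]
Let $G=D_a(m)$ and $G'=D_{2k}(m)$. By induction, $G$ has a Hamilton
decomposition $H_0,\ldots,H_{a-1}$, which we take to be switchable if $m$
is even. By induction and Corollary~\ref{cor:double}, $G'$ is the
arc-disjoint union of $k$ spanning copies of $D_2(M)$. Keep $t$ of them as
$G'_0,\ldots,G'_{t-1}$. Split the others into $2(k-t)=a-t$ Hamilton cycles
$G'_t,\ldots,G'_{a-1}$. Then $D_d(m)$ is the arc-disjoint union of the
spanning pieces $H_c\sq G'_c$ for $0\le c<a$.

\smallskip
\emph{Odd moduli.}
A piece with $c<t$ is isomorphic to $\vec C_{m^a}\sq\vec C_M\sq\vec C_M$
and has a Hamilton decomposition by Lemma~\ref{lem:three}(i). The other
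pieces have one by Lemma~\ref{lem:exits}(i).

\smallskip
\emph{Even moduli: the exits.}
Here $4\mid M$, since $k\ge2$. For $c<t$, write $G'_c=K_c\cup K'_c$ as
in~\eqref{eq:square}. For $c\ge t$, put $K_c=G'_c$. Let $H^i_c$ be as in
Definition~\ref{def:switchable}, and fix distinct vertices $y^0,y^1,y^2$
of height $0$ in $G'$.

Choose exit functions $p_c$ of level $1$ for all pairs $(H_c,K_c)$, and
$p'_c$ of level $2$ for the pairs $(H_c,K'_c)$ with $c<t$. For $c<t$, we
require that
\begin{equation}\label{eq:separated}
 p_c(y^c)\text{ and }p'_c(y^c)\text{ lie on different cycles of }H^c_c.
\end{equation}
This is possible because one value of each exit function can be
prescribed, and both cycles of $H^c_c$ meet every layer.

Apply Lemma~\ref{lem:exits} to every piece, and let $A_c$ be the colour
$A$ of piece $c$. By Corollary~\ref{cor:separate}, the colours
$A_0,\ldots,A_{t-1}$ have two cycles each. All other colours are Hamilton.

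\smallskip
\emph{Even moduli: switching a slice.}
For $i\in\{0,1,2\}$, \emph{switching $i$} means using $H^i_c$ in place of
$H_c$, for every $c$, in the slice over $y^i$. All exits of this slice lie
in layers $1$ and $2$ of $G$, where $H^i_c$ agrees with $H_c$. The result
is therefore again a factorization. Only the colours $A_c$ change, and
they enter and leave the slice at the same vertices as before. Since
$h(y^i)=0$, nothing changes on layers $1$ and $2$ of $D_d(m)$. Inside the
slice there are three cases.
\begin{enumerate}
\item If $c\ne i$, then $H^i_c$ is Hamilton. So $A_c$ still covers the
slice by one or two paths, each with the same ends as before.
\item If $c=i<t$, then by~\eqref{eq:separated} the two paths of $A_i$
become $H_ip_i(y^i)\rightsquigarrow p_i(y^i)$ and
$H_ip'_i(y^i)\rightsquigarrow p'_i(y^i)$, and they still cover the slice.
Compared with~\eqref{eq:paths}, their terminal vertices are exchanged. The
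old paths lay on different cycles by Corollary~\ref{cor:separate}, so the
two cycles of $A_i$ become one.
\item If $c=i\ge t$, then the single path of $A_i$ keeps its ends but
covers only one cycle of $H^i_i$. The other cycle of $H^i_i$ becomes a
second cycle of $A_i$.
\end{enumerate}
By (i), the three switches act independently on the numbers of cycles.
Switching $i$ changes $\cyc(A_i)$ from $2$ to $1$ if $i<t$, changes it
from $1$ to $2$ if $i\ge t$, and leaves all other counts as they were.

Switching all $i<t$ therefore gives a Hamilton decomposition of $D_d(m)$.
Starting from it, undo switch $i$ if $i<t$, or perform switch $i$ if
$t\le i\le2$. This gives a factorization that is unchanged on layers $1$
and $2$, in which $A_i$ has two cycles and all other colours are Hamilton.
With $A_0,A_1,A_2$ as its first three colours, the decomposition is
switchable.
\end{proof}

\end{document}
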